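\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vg}{{\mathbf g}}
\newcommand{\vt}{{\mathbf t}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
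\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title[The sharp number of phaseless measurements]{The sharp number of phaseless
measurements for recovering sparse signals by $\ell_1$ minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia and Xu proved that $\ell_1$ minimization stably recovers complex $k$-sparse
signals from $O(k\log(n/k))$ Gaussian phaseless measurements. We find the sharp
constant in this bound as $k\to\infty$ and $k/n\to0$. Recovery of all $k$-sparse
signals has a phase transition at $m=\delta_\C\, k\log(n/k)$, where $\delta_\C$ is
given by an entropy minimization problem and $2e\le\delta_\C<9.81$. We also locate
the transition for each individual signal. For the hardest signals it occurs at
$m=\frac{16}{16-\pi^2}k\log(n/k)$. Recovery is stable above these thresholds, and
below them it fails even without noise. The real case is treated at the same time.
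\end{abstract}
\maketitle

\section{Introduction}

\subsection{Compressive phase retrieval}
Let $\F\in\{\R,\C\}$ and $A=(\va_1,\ldots,\va_m)^T\in\F^{m\times n}$. In compressive
phase retrieval \cite{MRB}, a signal $\vx_0\in\F^n$ with at most $k$ nonzero entries
has to be estimated from
\[
\vy=\A(\vx_0)+\vw,\qquad \A(\vx):=(|\va_1^T\vx|^2,\ldots,|\va_m^T\vx|^2),\qquad
\|\vw\|_2\le\epsilon .
\]
The data do not see a global phase, so errors are measured by
\[
\dist(\vx,\vz):=\min_{\alpha\in\F,\ |\alpha|=1}\|\vx-\alpha\vz\|_2 .
\]
In this paper the entries of $A$ are independent standard Gaussian variables. This
means $\mathcal N(0,1)$ if $\F=\R$, and
$\mathcal N(0,\frac12)+\mathrm i\,\mathcal N(0,\frac12)$ if $\F=\C$.

The order of the measurement number is well understood. Stable recovery from
$O(k\log(n/k))$ measurements was obtained by Eldar and Mendelson \cite{EM} for real
signals, by Iwen, Viswanathan and Wang \cite{IVW} for complex signals and a product
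of two random matrices, and by Xia and Xu \cite{XX} for complex Gaussian matrices.
We address the next question: {\em what is the correct constant in front of
$k\log(n/k)$?} We answer it for the decoder of \cite{XX}.

\subsection{$\ell_1$ minimization}
This decoder is
\begin{equation}\label{eq:l1}
\min_{\vx\in\F^n}\|\vx\|_1\quad{\rm s.t.}\quad\|\A(\vx)-\vy\|_2\le\epsilon .
\end{equation}
For its linear counterpart, constants are known when $k/n\to0$. Donoho and Tanner
\cite{DT} showed that a fixed real signal needs about $2k\log(n/k)$ measurements,
and that about $2e\,k\log(n/k)$ are enough for all real $k$-sparse signals at once.
For a fixed complex signal, the constant found in \cite{MAYB} is $1$. The general
theory of such transitions concerns convex programs \cite{ALMT}, and does not cover
\eqref{eq:l1}.

For real signals, phaseless $\ell_1$ minimization was analyzed by Voroninski and Xu
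\cite{VX} and by Gao, Wang and Xu \cite{GWX}. Xia and Xu \cite{XX} settled the
complex case through a restricted isometry property on sparse matrices of rank two.
With their constants, that property is needed at a sparsity level above $13000k$.
They later proved instance optimality with $O(k\log(n/k))$ measurements \cite{XX25}.
Recent papers treat constrained least squares with an inexact radius \cite{ZS}, and
an efficient instance optimal algorithm that uses about $k^3$ measurements
\cite{CM}. None of these results identifies a sharp constant. Precise thresholds have
been studied for two different problems, namely support recovery \cite{TS} and a
convex relaxation that is supplied with an initial guess \cite{SAH}. To our
knowledge, no sharp threshold was known for \eqref{eq:l1} over either field, whether
for one signal or for all of them.

\subsection{Our contribution}
We say that $\ell_1$ minimization {\em fails at} $\vx_0$ if some $\vz\in\F^n$ has
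$|A\vz|=|A\vx_0|$ and $\|\vz\|_1<\|\vx_0\|_1$. The letters $g,g_i,\vg$ denote standard
Gaussian variables and vectors over $\F$. Put $[d]=\{1,\ldots,d\}$ and
\[
L:=\log(n/k),\qquad
\kappa:=\begin{cases}\sqrt2,&\F=\R,\\ 1,&\F=\C,\end{cases}\qquad
\mu:=(\E|g|)^2=\begin{cases}2/\pi,&\F=\R,\\ \pi/4,&\F=\C.\end{cases}
\]
If a random vector $\xi\in\F^d$ has density $f$ with respect to the law of $\vg$, its
relative entropy is $H(\xi):=\E\log f(\xi)$. If there is no density,
$H(\xi):=\infty$. We write $\xi_I=(\xi_i)_{i\in I}$ and
\[
D_\xi(\vx,\vz):=\Big(\E\big(|\xi^T\vx|-|\xi^T\vz|\big)^2\Big)^{1/2},\qquad D:=D_{\vg}.
\]
The constant for uniform recovery comes from the following variational problem, in
which $m$, $n$ and $k$ do not appear.

\begin{definition}\label{def:obs}
An \emph{obstruction} consists of an integer $d\ge1$, a random vector $\xi\in\F^d$,
weights $\vt\in(0,\infty)^d$ and vectors $\vx,\vz\in\F^d$ such that
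\begin{align}
H(\xi_I)&\le\sum_{i\in I}t_i\quad\text{for all } I\subset[d],\label{eq:obs1}\\
D_\xi(\vx,\vz)&<\kappa\sum_{i=1}^d\sqrt{t_i}\,(|x_i|-|z_i|).\label{eq:obs2}
\end{align}
Its \emph{size} is $\sum_{i\in\supp\vx}t_i$. We define $1/\delta_\F$ to be the infimum
of the sizes of all obstructions.
\end{definition}

Informally, $\xi_i$ is a typical entry of a normalized sum of $t_im/L$ columns of $A$.
An adversary has about $e^{t_im}$ ways to choose these columns, and \eqref{eq:obs1}
describes the distributions that can be produced in this way. Condition
\eqref{eq:obs2} says that the $\ell_1$ norm saved in passing from $\vx$ to $\vz$ pays
for correcting the magnitudes. We begin with numerical bounds.

\begin{theorem}\label{thm:const}
We have $2e\le\delta_\C<9.81$ and $7.63<\delta_\R<11.47$.
\end{theorem}

Our main result is that $\delta_\F$ is the exact threshold.

\begin{theorem}\label{thm:uniform}
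Let $0<\tau<1$. There are $c,C>0$, depending only on $\tau$, with the following
properties.
\begin{enumerate}
\item[(i)] Let $n\ge Ck$ and $m\ge(1+\tau)\delta_\F\,k\log(n/k)$. With probability at
least $1-e^{-cm}$, for all $k$-sparse $\vx_0\in\F^n$, all $\epsilon\geq 0$ and all
$\|\vw\|_2\le\epsilon$, every solution $\vx^\#$ of \eqref{eq:l1} satisfies
\begin{equation}\label{eq:error}
\|\vx^\#(\vx^\#)^*-\vx_0\vx_0^*\|_F\le\frac{C\epsilon}{\sqrt m},\qquad
\dist(\vx^\#,\vx_0)\le C\min\Big\{\frac{\epsilon}{\sqrt m\|\vx_0\|_2},
\frac{\sqrt\epsilon}{m^{1/4}}\Big\}.
\end{equation}
\item[(ii)] Let $k\to\infty$, $n/k\to\infty$ and $m\le(1-\tau)\delta_\F\,k\log(n/k)$.
With probability tending to one, $\ell_1$ minimization fails at some $k$-sparse
signal.
\end{enumerate}
\end{theorem}

For one signal the threshold is more explicit. In contrast with the linear case, its
formula involves the moduli of the entries. If $\vx_0$ has support $S$, set
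\begin{equation}\label{eq:Gamma}
\Gamma(\vx_0):=\sup_{\vz\in\F^n:\ \dist(\vx_0,\vz)>0}
\frac{(\|\vx_0\|_1-\|\vz_S\|_1)_+^2}{D(\vx_0,\vz)^2}.
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $\vx_0\in\F^n$ be deterministic with exactly $k$ nonzero entries, $1\le k<n$. Then
\begin{equation}\label{eq:Gbound}
k\le\Gamma(\vx_0)\le\frac{k}{1-\mu^2},
\end{equation}
and the upper bound is attained when the nonzero entries have equal moduli. For
$0<\tau<1$ there are $c,C>0$, depending only on $\tau$, with the following properties.
\begin{enumerate}
\item[(i)] Let $n\ge Ck$ and $m\ge(1+\tau)\kappa^2\Gamma(\vx_0)\log(n/k)$. With
probability at least $1-e^{-cm}$, \eqref{eq:error} holds for all $\epsilon\ge0$, all
$\|\vw\|_2\le\epsilon$ and every solution of \eqref{eq:l1}.
\item[(ii)] Let $k\to\infty$, $n/k\to\infty$ and
$m\le(1-\tau)\kappa^2\Gamma(\vx_0)\log(n/k)$. With probability tending to one,
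$\ell_1$ minimization fails at $\vx_0$.
\end{enumerate}
\end{theorem}

Taking $\epsilon=0$ gives the optimal form of \cite[Corollary 1.4]{XX}. Signals with
fewer than $k$ nonzero entries are covered because $k\log(n/k)$ increases for
$k\le n/e$.

\begin{corollary}
Let $0<\tau<1$, $k\to\infty$ and $n/k\to\infty$, and let $\vx_0\in\C^n$ be a
deterministic $k$-sparse signal. If
\[
m\ge(1+\tau)\frac{16}{16-\pi^2}\,k\log(n/k),
\]
then, with probability tending to one, the minimizers of $\|\vx\|_1$ subject to
$|A\vx|=|A\vx_0|$ are exactly the unimodular multiples of $\vx_0$. The constant
$16/(16-\pi^2)\approx2.61$ cannot be lowered. Over $\R$ the same holds with
$2\pi^2/(\pi^2-4)\approx3.36$.
\end{corollary}

In particular, the loss of the phases raises the leading constant. We do not have a
closed form for $\delta_\F$. Our results concern global minimizers of \eqref{eq:l1}
for small $k/n$, and make no claim about computing them.

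The proofs replace the restricted isometry property by an analysis of the law of a
random row of an adaptively chosen submatrix. Laws of adaptively chosen dense
projections are studied in \cite{MZ}, and the control of adaptive choices by entropy
appears in \cite{RZ}. Other borrowed ideas are credited where they are used.

\section{Proof of Theorem \ref{thm:const}}

We start by listing the properties of relative entropy that we need. Parts (a)--(c)
are standard \cite{PW}, and (d) is Talagrand's transportation inequality \cite{Tal}.
A set function $\Phi$ is {\em supermodular} if
$\Phi(I\cup J)+\Phi(I\cap J)\ge\Phi(I)+\Phi(J)$ for all $I,J$.

\begin{lemma}\label{lem:entropy}
Let $\xi\in\F^d$ and $H(\xi)<\infty$.
\begin{enumerate}
\item[(a)] $H$ is convex in the law, and $I\mapsto H(\xi_I)$ is nondecreasing and
supermodular.
\item[(b)] $\E f(\xi)\le H(\xi)+\log\E e^{f(\vg)}$ for every measurable $f$ that is
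bounded above.
\item[(c)] If $\xi'$ has the law of $\xi$ conditioned on an event of probability
$1-p$, then $(1-p)H(\xi')\le H(\xi)-p\log p-(1-p)\log(1-p)$.
\item[(d)] There is a coupling of $\xi$ and $\vg$ with
$\E\|\xi-\vg\|_2^2\le\kappa^2H(\xi)$.
\end{enumerate}
\end{lemma}

For independent $g_1,g_2$, define
\[
W_0:=\frac{\big||g_1|-|g_2|\big|}{\sqrt2},\qquad
\Lambda(\theta):=-\log\E e^{-\theta W_0^2}.
\]
Since $W_0>0$ almost surely, $\Lambda(\theta)\to\infty$ as $\theta\to\infty$. In the
next lemma, the reduction to orthogonal pairs follows \cite{AAFG}, and the constant
$1-\mu$ is the one found in \cite{XXX}.

\begin{lemma}\label{lem:gauss}
Let $\dist(\vx,\vz)=1$. Then $1-\mu\le D(\vx,\vz)^2\le1$. For every random vector
$\zeta$ and every $\theta>0$,
\begin{equation}\label{eq:DV}
H(\zeta)+\theta D_\zeta(\vx,\vz)^2\ge\Lambda(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Change the phase of $\vz$ so that $\vx^*\vz\ge0$. Put $\vu=\vx+\vz$ and $\vv=\vx-\vz$.
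Then $\|\vu\|_2\ge\|\vv\|_2=1$ and $\vu^*\vv\in\R$. The variable
$W=\big||\vg^T\vx|-|\vg^T\vz|\big|$ is at most $|\vg^T\vv|$, so $D\le1$. We show that
$W$ stochastically dominates $W_0$. The remaining claims then follow from
$\E W_0^2=1-\mu$ and Lemma \ref{lem:entropy}(b).

For scalars $U,V$, not both zero, the quantity
\[
\big||sU+V|-|sU-V|\big|=\frac{4|\re(\bar UV)|}{|U+V/s|+|U-V/s|}
\]
is nondecreasing in $s>0$, because the denominator is an even convex function of
$1/s$. Hence $W\ge W':=\big||\vg^T\vx'|-|\vg^T\vz'|\big|$, where
$\vx'=\frac12(\vu/\|\vu\|_2+\vv)$ and $\vz'=\frac12(\vu/\|\vu\|_2-\vv)$. These two
vectors are orthogonal, and their norms are $\sin\varphi_0$ and $\cos\varphi_0$ for
some $\varphi_0\in[0,\pi/2]$.

Write $(|g_1|,|g_2|)=Q(\cos\varphi,\sin\varphi)$. The angle $\varphi\in[0,\pi/2]$ is
independent of $Q$. It has density $2/\pi$ if $\F=\R$, and $\sin2\varphi$ if $\F=\C$.
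The variable $W'$ has the law of $Q\sin|\varphi-\varphi_0|$, and
$W_0=Q\sin|\varphi-\pi/4|$. Both densities are symmetric and unimodal about $\pi/4$.
So $\PP(|\varphi-\varphi_0|\le s)\le\PP(|\varphi-\pi/4|\le s)$ for all $s$, which
proves the domination.
\end{proof}

The following lemma removes the entropy contributed by the coordinates outside the
support of $\vx$. The price is exactly the $\ell_1$ cost of those coordinates. We use
the coordinatewise coupling from the proof in \cite{Tal}, started at a suitable time.

\begin{lemma}\label{lem:couple}
Let $S\subset[d]$, $\sigma\ge0$ and $t_i>0$ for $i\notin S$. Suppose that
$H(\xi_{S\cup I})\le\sigma+\sum_{i\in I}t_i$ for all $I\subset S^c$. If
$\supp\vx\subset S$ and $\vz\in\F^d$, then there is a random vector $\zeta$ with
\[
H(\zeta)\le\sigma,\qquad
D_\zeta(\vx,\vz)\le D_\xi(\vx,\vz)+\kappa\sum_{i\notin S}\sqrt{t_i}\,|z_i|.
\]
\end{lemma}

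\begin{proof}
We may assume $H(\xi)>\sigma$, since otherwise $\zeta=\xi$ works. Relabel the
coordinates so that $S^c=[q]$ and $b_i:=|z_i|/\sqrt{t_i}$ is nonincreasing on $[q]$.
Put $H_i=H(\xi_{S\cup[i]})$, and choose $j\ge1$ with $H_{j-1}\le\sigma<H_j$.

Sample $\xi_S$, and then the pairs $(\xi_i,g_i)$ for $i=1,\ldots,q$ in turn. At step
$i$, use an optimal coupling of the conditional law of $\xi_i$ given
$\xi_{S\cup[i-1]}$ with the standard Gaussian law. Then $g_i$ is independent of all
variables sampled at earlier steps. Lemma \ref{lem:entropy}(d) and the chain rule give
$\E|\xi_i-g_i|^2\le\kappa^2(H_i-H_{i-1})$.

The vector $\zeta^{(l)}=(\xi_S,\xi_1,\ldots,\xi_l,g_{l+1},\ldots,g_q)$ has relative
entropy $H_l$. Using an independent coin, let $\zeta=\zeta^{(j)}$ with probability
$(\sigma-H_{j-1})/(H_j-H_{j-1})$, and $\zeta=\zeta^{(j-1)}$ otherwise. By convexity,
$H(\zeta)\le\sigma$. The numbers $e_i=\kappa^{-2}\E|\xi_i-\zeta_i|^2$ satisfy
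\[
\sum_{i\le l}e_i\le(H_l-\sigma)_+\le\sum_{i\le l}t_i\qquad(1\le l\le q).
\]
Summation by parts gives $\sum b_ie_i\le\sum b_it_i$. Therefore
\[
\big(\E|(\xi-\zeta)^T\vz|^2\big)^{1/2}\le\kappa\sum_{i\le q}b_i\sqrt{t_ie_i}
\le\kappa\sum_{i\le q}b_i\frac{t_i+e_i}2\le\kappa\sum_{i\le q}\sqrt{t_i}\,|z_i|.
\]
As $\zeta^T\vx=\xi^T\vx$, the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
\textbf{Step 1}: Upper bounds. Take an obstruction of size $\sigma$, and let
$S=\supp\vx$. By \eqref{eq:obs2}, $\dist(\vx,\vz)>0$, so we may scale $\vx$ and $\vz$
to make this distance $1$. Then $\sum_i(|x_i|-|z_i|)^2\le1$. Lemma \ref{lem:couple}
provides $\zeta$ with $H(\zeta)\le\sigma$ and
\[
D_\zeta(\vx,\vz)<\kappa\sum_{i\in S}\sqrt{t_i}(|x_i|-|z_i|)\le\kappa\sqrt\sigma .
\]
By \eqref{eq:DV} with $\theta=2/\kappa^2$, we get $3\sigma\ge\Lambda(2/\kappa^2)$.
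Hence $\delta_\F\le3/\Lambda(2/\kappa^2)$.

In the polar coordinates used above, $W_0^2=Q^2(1-\sin2\varphi)/2$ and
$\E e^{-sQ^2}=(1+\kappa^2s)^{-2/\kappa^2}$. Thus
$e^{-\Lambda(2/\kappa^2)}=\E(2-\sin2\varphi)^{-2/\kappa^2}$. For $\F=\R$ and $\F=\C$
this equals, respectively,
\[
\frac2\pi\int_0^{\pi/2}\frac{ds}{2-\cos s}=\frac4{3\sqrt3},\qquad
\int_0^{\pi/2}\frac{\cos s\,ds}{(2-\cos s)^2}=\frac13+\frac{2\pi}{9\sqrt3}.
\]
The corresponding values of $\Lambda$ exceed $0.2616$ and $0.3059$. This gives
$\delta_\R<11.47$ and $\delta_\C<9.81$.

\textbf{Step 2}: Lower bounds. We exhibit obstructions with $d=2$. For $\F=\C$, let
\[
\xi=\big(g_1,\ \sgn(g_1)(e^{-1/2}\re g_2+\mathrm i\im g_2)\big),\qquad
\vx=(r,1),\qquad\vz=(r,0),
\]
where $\sgn\alpha=\alpha/|\alpha|$. Then $H(\xi_1)=0$ and $H(\xi_2)\le H(\xi)=1/(2e)$.
By dominated convergence, $D_\xi(\vx,\vz)^2\to1/(2e)$ as $r\to\infty$. So any $t_1>0$
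and $t_2>1/(2e)$ give an obstruction of size $t_1+t_2$ once $r$ is large. Hence
$\delta_\C\ge2e$.

For $\F=\R$, let $s=0.44$, $\xi=(g_1,\sqrt s\,g_2)$, $\vx=(0,1)$ and
$\vz=(\mu\sqrt s,0)$. Then $H(\xi_1)=0$,
\[
H(\xi)=\tfrac12(s-1-\log s)<0.131,\qquad D_\xi(\vx,\vz)^2=s(1-\mu^2)<0.262 .
\]
With $t_2=0.131$ and $t_1$ small, this is an obstruction of size $0.131$. Hence
$\delta_\R>7.63$.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}{\rm (i)}}

We say that $A$ is {\em $c$-stable at $\vx$} if every $\vz$ with
$\|\vz\|_1\le\|\vx\|_1$ satisfies
\begin{equation}\label{eq:stable}
\frac1m\sum_{j\in\Omega(\vx)}\big(|\va_j^T\vx|-|\va_j^T\vz|\big)^2\ge
c^2\dist(\vx,\vz)^2,\qquad\Omega(\vx):=\{j:|\va_j^T\vx|\ge c\|\vx\|_2\}.
\end{equation}
This property is unchanged when $\vx$ is multiplied by a positive number, and it
becomes weaker as $c$ decreases. The first lemma shows that it suffices to prove
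stability for the smallest admissible $m$.

\begin{lemma}\label{lem:reduce}
{\rm(a)} If $A$ is $c$-stable at $\vx_0$, then \eqref{eq:error} holds with $C$
depending only on $c$.

{\rm(b)} Suppose that a Gaussian matrix with $m_0\ge3/c$ rows is $c$-stable at all
points of a set $\mathcal X$ with probability at least $1-e^{-cm_0}$. Then for every
$m\ge m_0$, a Gaussian matrix with $m$ rows is $(c/2)$-stable on $\mathcal X$ with
probability at least $1-e^{-cm/8}$.
\end{lemma}

\begin{proof}
(a) Since $\vx_0$ is feasible, $\|\vx^\#\|_1\le\|\vx_0\|_1$ and
$\|\A(\vx^\#)-\A(\vx_0)\|_2\le2\epsilon$. Put $\Delta=\dist(\vx^\#,\vx_0)$. For
$a,b\ge0$ we have $|a^2-b^2|\ge\max\{a|a-b|,(a-b)^2\}$. So \eqref{eq:stable} and the
Cauchy--Schwarz inequality give
\[
2\epsilon/\sqrt m\ge c^2\max\{\|\vx_0\|_2\Delta,\ \Delta^2\}.
\]
Finally, $\|\vx^\#(\vx^\#)^*-\vx_0\vx_0^*\|_F\le2\|\vx_0\|_2\Delta+\Delta^2$.

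(b) Form $N=\lfloor m/m_0\rfloor\ge m/(2m_0)$ disjoint groups of $m_0$ rows. The
probability that at least half of them are not $c$-stable on $\mathcal X$ is at most
$2^Ne^{-cm_0N/2}\le e^{-cm/8}$. Outside this event, add the inequalities
\eqref{eq:stable} over the stable groups.
\end{proof}

The second lemma absorbs an additive error in \eqref{eq:obs1} into the weights. It is
an instance of Edmonds' greedy algorithm \cite{Edm}.

\begin{lemma}\label{lem:greedy}
If $H(\xi_I)\le h|I|+\eta$ for all $I\subset[d]$, then there are $s_i\ge0$ with
$\sum_is_i\le\eta$ and $H(\xi_I)\le\sum_{i\in I}(h+s_i)$ for all $I$.
\end{lemma}

\begin{proof}
Let $\Phi(I)=\max_{J\subset I}(H(\xi_J)-h|J|)$. This function is nondecreasing, with
$\Phi(\emptyset)=0$ and $\Phi\le\eta$. It is supermodular, as one sees by taking the
union and the intersection of maximizing subsets. Put $s_i=\Phi([i])-\Phi([i-1])$. Then
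\[
H(\xi_I)-h|I|\le\Phi(I)=\sum_{i\in I}\big(\Phi(I\cap[i])-\Phi(I\cap[i-1])\big)
\le\sum_{i\in I}s_i .\qedhere
\]
\end{proof}

We will also use the standard bounds \cite{FR} for an $m\times\ell$ Gaussian matrix
$G$:
\begin{equation}\label{eq:norm}
\E\|G\|\le\sqrt2(\sqrt m+\sqrt\ell),\qquad
\PP(\|G\|\ge\E\|G\|+s)\le e^{-s^2/\kappa^2}.
\end{equation}
The next lemma is the main step. It converts instability into an approximate
obstruction. Its second case will serve for Theorem \ref{thm:fixed}.

\begin{lemma}\label{lem:extract}
Consider a sequence of parameters $(n,k,m,c)$ with $n/k\to\infty$, $m\asymp kL$ and
$0<c\to0$. Let $\mathcal X\subset\F^n$ be either
\begin{enumerate}
\item[(U)] the set of all $k$-sparse vectors, or
\item[(F)] the set of positive multiples of a vector $\vx_0$ with exactly $k$ nonzero
entries.
\end{enumerate}
Suppose that, with probability at least $e^{-cm}$, $A$ is not $c$-stable at some point
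of $\mathcal X$. Then, far enough along the sequence, there are $k\le d\le n$, numbers
$h=(1+o(1))L/m$ and $0<\eta=o(1)$, a random vector $\xi\in\F^d$ and deterministic
$\vx',\vz'\in\F^d$ such that $\supp\vx'\subset[k]$, $\dist(\vx',\vz')=1$ and
\begin{align}
H(\xi_I)&\le h|I|+\eta\quad\text{for all }I\subset[d],\label{eq:ex1}\\
D_\xi(\vx',\vz')&\le\kappa\sqrt h\,(\|\vx'\|_1-\|\vz'\|_1)+\eta .\label{eq:ex2}
\end{align}
In case {\rm(F)}, $|I|$ can be replaced by $|I\setminus[k]|$ in \eqref{eq:ex1}, and
$\vx'_{[k]}$ lists the nonzero entries of a positive multiple of $\vx_0$.
\end{lemma}

\begin{proof}
Put $R=\lfloor L^{1/4}\rfloor$, $d=(R^2+1)k$ and $\rho=L^{-2}$. Eventually $d\le n$.
All $o(\cdot)$ and $O(\cdot)$ bounds below are deterministic. For scalars, let
$\psi(\alpha,\beta)=|\alpha|-|\alpha-\beta|$. This function is $2$-Lipschitz in
$\alpha$ and $1$-Lipschitz in $\beta$, and $\psi(s\alpha,\beta)$ is nondecreasing in
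$s\ge0$. For $\alpha\ne0$ it satisfies
\begin{equation}\label{eq:lin}
0\le\re(\overline{\sgn\alpha}\,\beta)-\psi(\alpha,\beta)\le\frac{|\beta|^2}{2|\alpha|}.
\end{equation}

\textbf{Step 1}: Truncation. For $R\ge3$ we have $\binom n{Rk}\le e^{RkL}$. By
\eqref{eq:norm} and a union bound, with probability at least $1-e^{-m}$,
\begin{equation}\label{eq:sparse}
\|A\vu\|_2\le(1+o(1))\kappa\sqrt{RkL}\,\|\vu\|_2\quad\text{for all $Rk$-sparse }\vu .
\end{equation}
Let $\mathcal E$ be the event that \eqref{eq:sparse} holds and stability fails. Then
$\PP(\mathcal E)=e^{-o(m)}$. On $\mathcal E$, select $\vx\in\mathcal X$ and $\vz$ with
$\|\vz\|_1\le\|\vx\|_1$ that violate \eqref{eq:stable}. The selection can be made
measurable, since the conditions are semialgebraic. Necessarily $\vx\neq0$ and
$\dist(\vx,\vz)>0$. We normalize so that $\vx^*\vz\ge0$ and $\|\vx-\vz\|_2=1$.

Choose $S\supset\supp\vx$ with $|S|=k$. Then
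$\|\vz_{S^c}\|_1\le\|\vx\|_1-\|\vz_S\|_1\le\sqrt k$. Let $T\subset S^c$ index the
$R^2k$ entries of $\vz_{S^c}$ of largest modulus, and let $\vb$ be the part of $\vz$
outside $S\cup T$. We have $\|\vb\|_\infty\le1/(R^2\sqrt k)$ and $\|\vb\|_2\le1/R$.
Split $\vb$ into blocks of $Rk$ entries in order of decreasing modulus. The sum of
their $\ell_2$ norms is at most $\sqrt{Rk}\|\vb\|_\infty+\|\vb\|_1/\sqrt{Rk}$. So
\eqref{eq:sparse} yields
\[
m^{-1/2}\|A\vb\|_2\le\kappa\sqrt{L/m}\,\|\vb\|_1+o(1).
\]
The vector $\vv=\vx-\vz+\vb$ is supported in $S\cup T$, and $1-1/R\le\|\vv\|_2\le1$.
Moreover $\sum_i\psi(x_i,v_i)=\|\vx\|_1-\|\vz\|_1+\|\vb\|_1\ge\|\vb\|_1$. Since
\eqref{eq:stable} is violated and $c\to0$,
\begin{equation}\label{eq:trunc}
\Big(\frac1m\sum_{j\in\Omega(\vx)}\psi(\va_j^T\vx,\va_j^T\vv)^2\Big)^{1/2}
\le\kappa\sqrt{L/m}\sum_i\psi(x_i,v_i)+o(1).
\end{equation}
List $S$ in increasing order, followed by $T$ in increasing order. This identifies
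$\vx$ and $\vv$ with vectors in $\F^d$, and $S$ with $[k]$. Let $B$ be the $m\times d$
matrix formed by these columns of $A$. Splitting it into $R+1$ blocks and using
\eqref{eq:sparse}, we get $\|B\|=O(R\sqrt m)$.

\textbf{Step 2}: Making the vectors deterministic. Write $\vx=r\vu$ with $r>0$ and
$\|\vu\|_2=1$. There is no a priori bound on $r$. Choose a deterministic $r_*>L$ with
$\PP(\mathcal E\cap\{r\le r_*\})\ge\PP(\mathcal E)/2$, and restrict to this event. If
$r\le L$, let $r'$ be $r$ rounded up to a multiple of $\rho$. If $r>L$, let $r'=r_*$.

Round the moduli of the entries of $\vu$ and $\vv$ up to multiples of $\rho/\sqrt d$,
leaving zeros unchanged. If $\F=\C$, also round their arguments to multiples of
$\rho$. Call the results $\vu'$ and $\vv'$. In case (F), $\vu$ is deterministic and we
take $\vu'=\vu$ instead. In both cases $\|\vu'\|_2\ge1$ and
\begin{equation}\label{eq:round}
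\|\vu-\vu'\|_2+\|\vv-\vv'\|_2=O(\rho).
\end{equation}
The rounded moduli of either vector are described by $d$ nonnegative integers with sum
at most $d(1+1/\rho)$. So $(r',\vu',\vv')$ takes at most $\exp(O(d\log L))=e^{o(m)}$
values. It is therefore constant on an event
$\mathcal E'\subset\mathcal E\cap\{r\le r_*\}$ of probability $e^{-o(m)}$. From now on
we condition on $\mathcal E'$.

Fix one outcome in $\mathcal E'$, and let $\alpha$ be its value of $\vu^*\vv$. Because
$\vx^*\vz\ge0$, this number is real and $\alpha\le r\le r'$. Add an $O(\rho)$ multiple
of $\vu'$ to $\vv'$ so that $(\vu')^*\vv'=\alpha\|\vu'\|_2$. The vector $\vv'$ is still
deterministic, and \eqref{eq:round} still holds on all of $\mathcal E'$. Set
$\vx'=r'\vu'$ and $\vz'=\vx'-\vv'$. Then $(\vx')^*\vz'\ge0$, and hence
$\dist(\vx',\vz')=\|\vv'\|_2=1+o(1)$.

Each $x_i'$ arises from $x_i$ by a dilation with factor at least $1$ and a rotation by
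an angle at most $\rho$. Thus
$\psi(x_i',v_i')\ge\psi(x_i,v_i)-|v_i-v_i'|-\rho|v_i|$. The errors sum to
$O(\rho\sqrt d)=o(\sqrt k)$. So the right side of \eqref{eq:trunc} is at most the
deterministic number
\begin{equation}\label{eq:rhs}
\kappa\sqrt{L/m}\,(\|\vx'\|_1-\|\vz'\|_1)+o(1).
\end{equation}

\textbf{Step 3}: The entropy of a row. For every $l\geq 1$ we have
$\log\binom nl\le lL+l\log(ek/l)\le lL+k$. Given $I\subset[d]$, the column submatrix
$B_I$ is one of at most
\[
\binom n{|I\cap[k]|}\binom n{|I\setminus[k]|}\le e^{|I|L+2k}
\]
fixed lists of distinct columns of $A$. Before conditioning, each list is a Gaussian
matrix. So the conditional law of $B_I$ has density at most
$e^{|I|L+2k}/\PP(\mathcal E')$ with respect to the Gaussian law, and
$H(B_I)\le|I|L+o(m)$. Let $j$ be uniform on $[m]$ and independent of $A$, and let
$\xi^0$ be row $j$ of $B$. Convexity and supermodularity give
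\begin{equation}\label{eq:row}
H(\xi^0_I)\le H(B_I)/m\le|I|L/m+o(1),
\end{equation}
uniformly in $I$. In case (F) the set $S$ is fixed. The first binomial coefficient is
then absent, and $|I|$ becomes $|I\setminus[k]|$.

\textbf{Step 4}: Removing exceptional rows. Let $U,V,U',V'$ be the products of
$(\xi^0)^T$ with $\vu,\vv,\vu',\vv'$. By the bound on $\|B\|$, their $L^2$ norms are
$O(R)$, and those of $U-U'$ and $V-V'$ are $O(R\rho)$. By \eqref{eq:row},
$H(\xi^0_{[k]})=O(1)$. Recall that $\vu'$ is deterministic, is supported in $[k]$ and
has norm at least $1$. Lemma \ref{lem:entropy}(b), applied to a multiple of an
indicator function, gives
\[
\PP(|U'|\le s)\le\frac{H(\xi^0_{[k]})+\log2}{-\log\PP(|g|\le s)}\qquad(s>0).
\]
Together with Chebyshev's inequality, this shows that the event $\mathcal G$ defined by
\[
|U'|\ge2\max\{c,L^{-1/8}\},\qquad|U'|,|V|,|V'|\le L^{1/3},\qquad
|U-U'|,|V-V'|\le L^{-3/2}
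\]
has probability $1-p$ with $p=o(1)$.

On $\mathcal G$ we have $|U|\ge\max\{c,L^{-1/8}\}$, so $j\in\Omega(\vx)$. Also
\begin{equation}\label{eq:close}
|\psi(rU,V)-\psi(r'U',V')|=o(1)\quad\text{on }\mathcal G .
\end{equation}
If $r\le L$, this follows from the Lipschitz bounds, because
$|rU-r'U'|\le L^{-1/2}+\rho L^{1/3}$. If $r>L$, then $r'>L$ too, and \eqref{eq:lin}
bounds the difference by
\[
|V-V'|+\frac{2|V||U-U'|}{|U'|}+\frac{|V|^2}{2L|U|}+\frac{|V'|^2}{2L|U'|}=O(L^{-5/24}).
\]

Let $\xi$ have the law of $\xi^0$ conditioned on $\mathcal G$, and put
$h=L/((1-p)m)$. Lemma \ref{lem:entropy}(c) and \eqref{eq:row} give \eqref{eq:ex1}.
Inequality \eqref{eq:ex2} follows from \eqref{eq:trunc}, \eqref{eq:rhs} and
\eqref{eq:close}. Finally, divide $\vx'$ and $\vz'$ by $\dist(\vx',\vz')=1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}{\rm(i)}]
Take $m=\lceil(1+\tau)\delta_\F kL\rceil$. By Lemma \ref{lem:reduce}, it suffices to
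find $c,C>0$ such that, for $n\ge Ck$, the matrix $A$ is $c$-stable at all $k$-sparse
vectors with probability at least $1-e^{-cm}$. Suppose that no such constants exist.
Then some sequence satisfies the hypotheses of Lemma \ref{lem:extract} in case (U).
Write $\vx,\vz$ for the vectors it provides, and note that
$hk\to1/((1+\tau)\delta_\F)$. Put
\[
P=\{i:|x_i|>|z_i|\}\subset[k],\qquad b=\sqrt h\sum_{i\in P}(|x_i|-|z_i|).
\]

We first show that $\liminf b>0$. Apply Lemma \ref{lem:couple} with $S=[k]$,
$\sigma=hk+\eta$ and $t_i=h$. By \eqref{eq:ex2}, it gives $\zeta$ with
$H(\zeta)\le hk+\eta$ and $D_\zeta(\vx,\vz)\le\kappa b+\eta$. So \eqref{eq:DV} yields
\[
\Lambda(\theta)\le hk+\eta+\theta(\kappa b+\eta)^2 .
\]
Fixing $\theta$ with $\Lambda(\theta)>1/\delta_\F$ proves the claim.

Now take $s_i$ from Lemma \ref{lem:greedy}. Define $t_i=(1+\tau/2)h+s_i$ for $i\in P$,
and $t_i=h+s_i$ otherwise. Then \eqref{eq:obs1} holds. Since
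$\sqrt{h+s_i}\le\sqrt h+\sqrt{s_i}$ and $\sum_i(|x_i|-|z_i|)^2\le1$, we have
\[
\sum_i\sqrt{t_i}(|x_i|-|z_i|)\ge\sqrt h(\|\vx\|_1-\|\vz\|_1)
+\big(\sqrt{1+\tau/2}-1\big)b-\sqrt\eta .
\]
With \eqref{eq:ex2} and $\liminf b>0$, this gives \eqref{eq:obs2} far enough along the
sequence. The resulting obstruction has size at most $(1+\tau/2)hk+\eta$. This is
eventually smaller than $1/\delta_\F$, contrary to Definition \ref{def:obs}.
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}{\rm (ii)}}

Two lemmas are needed. The first corrects a mismatch of magnitudes at a small cost in
$\ell_1$ norm. It rests on the $\ell_1$ quotient property of Gaussian matrices, which
goes back to Gluskin \cite{Glu} and Wojtaszczyk \cite{Woj}. We include a proof because
we need the sharp constant.

\begin{lemma}\label{lem:repair}
Let $n/k\to\infty$ and $m\asymp kL$. With probability tending to one, for all
$\vx,\vz\in\F^n$ there is $\vz'\in\F^n$ such that
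\[
|A\vz'|=|A\vx|,\qquad
\|\vz'\|_1\le\|\vz\|_1+\frac{1+o(1)}{\kappa\sqrt L}\,\big\||A\vx|-|A\vz|\big\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $0<s<1$ and put $\lambda=(1-s)\kappa\sqrt{\log(n/m)}$. Eventually
$p:=\PP(|g|\ge\lambda+1)\ge(m/n)^{1-s}$. Take a $\frac13\sqrt{m/n}$-net of the unit
sphere of $\F^m$ with $\exp(O(m\log(n/m)))$ points. For each net point $\vu_0$,
Chernoff's bound shows that $A^*\vu_0$ has at least $np/2\ge m$ entries of modulus at
least $\lambda+1$, except with probability $e^{-np/8}$. Since $np\ge m(n/m)^s$, this
holds on the whole net with probability tending to one. By \eqref{eq:norm}, we may
also assume $\|A\|\le2\sqrt n$.

Every unit vector $\vu$ then has a net point with $\|A^*(\vu-\vu_0)\|_2<\sqrt m$. Fewer
than $m$ entries of this difference have modulus at least $1$, so
$\|A^*\vu\|_\infty\ge\lambda$. By duality, every $\vb\in\F^m$ equals $A\vv$ for some
$\vv$ with $\|\vv\|_1\le\|\vb\|_2/\lambda$. Choose
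$b_j=(|\va_j^T\vx|-|\va_j^T\vz|)\sgn(\va_j^T\vz)$, with $\sgn0=1$, and set
$\vz'=\vz+\vv$. Since $\log(n/m)=(1+o(1))L$, the lemma follows by letting $s\to0$
slowly.
\end{proof}

The second lemma finds a submatrix of $A$ with a prescribed row distribution. Its
hypothesis has the form of the multivariate covering lemma of information theory
\cite{EK}. The proof compares $A$ with a planted model, in the spirit of \cite{MNSZ}.

\begin{lemma}\label{lem:plant}
Let $K\le\min\{m,n\}$ and $q=\lfloor n/K\rfloor$. Suppose that $\zeta\in\F^K$ has
density $f\le M$ with respect to the Gaussian law, and that
\begin{equation}\label{eq:plant}
mH(\zeta_J)\le|J|\log q\quad\text{for all }J\subset[K].
\end{equation}
Then one can couple $A$, a list $\omega$ of $K$ distinct column indices, and an
$m\times K$ matrix $B$ whose rows are independent copies of $\zeta$, so that
$\E\|A_\omega-B\|_F^2\le C_M\sqrt{Km}$. Here $C_M$ depends only on $M$.
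\end{lemma}

\begin{proof}
Fix $K$ disjoint sets of $q$ column indices. Form $\omega$ by choosing one index
uniformly from each set, independently of each other and of $B$. Let $A'$ have
$A'_\omega=B$ and independent Gaussian entries elsewhere. Write $f_J$ for the density
of $\zeta_J$, and $F_J=f_J^{\otimes m}$ for that of $B_J$. The density of $A'$ with
respect to the Gaussian law is
\[
Z(A')=q^{-K}\sum_{\omega'}F_{[K]}(A'_{\omega'}).
\]
If $\omega'$ agrees with $\omega$ exactly at the positions in $J$, the conditional mean
of $F_{[K]}(A'_{\omega'})$ given $(\omega,B)$ is $F_J(B_J)$. There are at most
$q^{K-|J|}$ such lists. For $0<\lambda\le1$, Jensen's inequality and the subadditivity
of $s\mapsto s^\lambda$ give
\[
H(A')=\E\log Z(A')\le\E\log\sum_Jq^{-|J|}F_J(B_J)
\le\frac1\lambda\log\sum_Jq^{-\lambda|J|}\,\E F_J(B_J)^\lambda .
\]
Taylor's formula in $\lambda$ shows that
$s^{1+\lambda}\le s+\lambda s\log s+C'_M\lambda^2$ for $0\le s\le M$. Since $f_J\le M$,
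\[
\E F_J(B_J)^\lambda\le\big(1+\lambda H(\zeta_J)+C'_M\lambda^2\big)^m
\le q^{\lambda|J|}e^{C'_M\lambda^2m}.
\]
Therefore $H(A')\le K\lambda^{-1}\log2+C'_M\lambda m$. Take $\lambda=\sqrt{K/m}$, and
couple $A'$ with a Gaussian matrix $A$ by Lemma \ref{lem:entropy}(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}{\rm(ii)}]
Failure persists when rows are deleted, so we take
$m=\lfloor(1-\tau)\delta_\F kL\rfloor$. Fix an obstruction $(d,\xi,\vt,\vx,\vz)$ whose
size $\sigma$ satisfies $(1-\tau)\delta_\F\sigma<1$.

\textbf{Step 1}: Reduction to a bounded density. After multiplying $\vt$ by a number
slightly above $1$, we may assume that \eqref{eq:obs1} is strict for $I\ne\emptyset$.
Replace the density $f$ of $\xi$ by $\min\{f,M\}/Z_M$, where $Z_M$ is the normalizing
constant. As $M\to\infty$, we have $Z_M\to1$, and the marginals of $\min\{f,M\}$
increase to those of $f$. By dominated convergence, all marginal entropies converge.
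Also $D_\xi^2$ grows by a factor of at most $1/Z_M$. So the strict inequalities survive
for large $M$, and we may assume that $f$ is bounded.

\textbf{Step 2}: Spreading each coordinate over many columns. Let
$N_i=\lceil t_im/L\rceil$ and $K=\sum_iN_i$. Since $k\to\infty$, we have
$N_i=(1+o(1))t_im/L$. Also $K\asymp k=o(m)$, and $q=\lfloor n/K\rfloor$ satisfies
$\log q=(1+o(1))L$. Partition $[K]$ into blocks $J_i$ of sizes $N_i$, and define
$\Pi:\F^K\to\F^d$ by $(\Pi\vu)_i=N_i^{-1/2}\sum_{l\in J_i}u_l$. Let $\zeta$ have
density $f\circ\Pi$ with respect to the Gaussian law. Then $\Pi\zeta$ has the law of
$\xi$.

We check \eqref{eq:plant}. If $J=\bigcup_{i\in I}J_i$, then $H(\zeta_J)=H(\xi_I)$, and
\eqref{eq:plant} eventually holds because \eqref{eq:obs1} is strict. The function
$J\mapsto mH(\zeta_J)-|J|\log q$ is supermodular, so the union of all its maximizers is
a maximizer. That union is invariant under permutations within the blocks, so it is a
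union of blocks. Hence \eqref{eq:plant} holds for every $J$.

\textbf{Step 3}: Construction of the signal. Take $\omega$ and $B$ from Lemma
\ref{lem:plant}. Let $\tilde\vx,\tilde\vz\in\F^n$ equal $\Pi^T\vx,\Pi^T\vz$ on $\omega$
and vanish elsewhere. The vector $\tilde\vx$ has $(1+o(1))\sigma m/L$ nonzero entries,
so it is eventually $k$-sparse. Moreover,
\[
\|\tilde\vx\|_1-\|\tilde\vz\|_1=\sqrt{m/L}\,\Big(\sum_i\sqrt{t_i}(|x_i|-|z_i|)+o(1)\Big).
\]
The map $\Pi^T$ is an isometry, and $\E\|A_\omega-B\|_F^2=o(m)$. By the law of large
numbers for the rows of $B\Pi^T$,
\[
m^{-1/2}\big\||A\tilde\vx|-|A\tilde\vz|\big\|_2\to D_\xi(\vx,\vz)
\quad\text{in probability}.
\]
With probability tending to one, Lemma \ref{lem:repair} and \eqref{eq:obs2} now give
$\vz'$ with $|A\vz'|=|A\tilde\vx|$ and $\|\vz'\|_1<\|\tilde\vx\|_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}

The extremal value of $\Gamma$ comes from an inequality for correlated Gaussian
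variables.

\begin{lemma}\label{lem:phi}
For $0\le t\le1$, let $\phi(t)=\E\big(|g_1|\,|tg_1+\sqrt{1-t^2}\,g_2|\big)$. Then
\[
\phi(t)\ge t,\qquad1-\phi(t)^2\ge(1-\mu^2)(1-t^2).
\]
\end{lemma}

\begin{proof}
The two variables have covariance $t$, which gives the first inequality. The modulus is
an even function on $\R$ or $\R^2$, so its Hermite expansion contains only even
degrees. By Mehler's formula, $\phi(t)=\sum_{l\ge0}c_lt^{2l}$ with $c_l\ge0$. Hence
$\phi(t)^2$ is a convex function of $t^2$. Since $\phi(0)=\mu$ and $\phi(1)=1$, we
obtain $\phi(t)^2\le\mu^2(1-t^2)+t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Note that $\Gamma$ is invariant under scaling and under permutations of the
coordinates.

\textbf{Step 1}: Proof of \eqref{eq:Gbound}. Assume $\|\vx_0\|_2=1$. Let $\vz$ be
obtained by decreasing the modulus of each nonzero entry of $\vx_0$ by the same small
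$s>0$. Then $\|\vx_0\|_1-\|\vz\|_1=ks$ and $D(\vx_0,\vz)\le s\sqrt k$. Hence
$\Gamma(\vx_0)\ge k$.

For an arbitrary $\vz$, write $\|\vz\|_2=r$ and $|\vx_0^*\vz|=rt$ with $0\le t\le1$.
For every $\alpha\in\F$ with $|\alpha|\le1$,
\[
\|\vx_0\|_1-\|\vz_S\|_1\le\|(\vx_0-\alpha\vz)_S\|_1\le\sqrt k\,\|\vx_0-\alpha\vz\|_2 .
\]
Minimizing over $\alpha$ gives
$(\|\vx_0\|_1-\|\vz_S\|_1)_+^2\le k\big(1-t^2+(t-r)_+^2\big)$. On the other hand, Lemma
\ref{lem:phi} yields
\[
D(\vx_0,\vz)^2=1-\phi(t)^2+(\phi(t)-r)^2\ge(1-\mu^2)(1-t^2)+(t-r)_+^2 .
\]
This proves the upper bound. If the nonzero entries of $\vx_0$ have equal moduli, take
$\vz$ supported outside $S$ with $\|\vz\|_2=\mu$. The ratio in \eqref{eq:Gamma} is then
$k/(1-\mu^2)$.

\textbf{Step 2}: Proof of (i). Write $\Gamma=\Gamma(\vx_0)$. By Lemma
\ref{lem:reduce}, it suffices to find $c,C>0$ such that, for $n\ge Ck$ and
$m=\lceil(1+\tau)\kappa^2\Gamma L\rceil$, the matrix $A$ is $c$-stable at $\vx_0$ with
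probability at least $1-e^{-cm}$. Note that $m\asymp kL$ by \eqref{eq:Gbound}. If no
such constants exist, Lemma \ref{lem:extract} applies in case (F) along a sequence of
signals. Let $\vx,\vz$ be the resulting vectors, and put $D=D(\vx,\vz)$.

Apply Lemma \ref{lem:couple} with $S=[k]$, $\sigma=\eta$ and $t_i=h$. We obtain $\zeta$
with $H(\zeta)\le\eta$ and
\begin{equation}\label{eq:small}
D_\zeta(\vx,\vz)\le\kappa\sqrt h\,(\|\vx\|_1-\|\vz_{[k]}\|_1)+\eta
\le\kappa\sqrt{h\Gamma}\,D+\eta=\frac{D}{\sqrt{1+\tau}}+o(1).
\end{equation}
Since $\dist(\vx,\vz)=1$, the variable $W=|\vg^T\vx|-|\vg^T\vz|$ has $\E W^4\le3$. Thus
$\log\E e^{-\theta W^2}\le-\theta D^2+\frac32\theta^2$. Lemma \ref{lem:entropy}(b) with
$\theta=\sqrt\eta$ gives $D_\zeta(\vx,\vz)^2\ge D^2-\frac52\sqrt\eta$. This contradicts
\eqref{eq:small}, because $1-\mu\le D^2\le1$.

\textbf{Step 3}: Proof of (ii). We may take
$m=\lfloor(1-\tau)\kappa^2\Gamma L\rfloor$. Choose $\vz$ with
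\[
\|\vx_0\|_1-\|\vz_S\|_1\ge(1-o(1))\sqrt\Gamma\,D,\qquad D=D(\vx_0,\vz),
\]
and scale both vectors so that $\dist(\vx_0,\vz)=1$. Replace $\vz_{S^c}$ by a
$1$-sparse vector on $S^c$ with the same $\ell_2$ norm. This changes neither $D$ nor
the distance, and now $\|\vz_{S^c}\|_1\le1$. Since $\Gamma\ge k\to\infty$ and
$D^2\ge1-\mu$,
\[
\|\vx_0\|_1-\|\vz\|_1\ge(1-o(1))\sqrt\Gamma\,D .
\]
By the fourth moment bound of Step 2 and Chebyshev's inequality,
$\big\||A\vx_0|-|A\vz|\big\|_2\le(1+o(1))\sqrt m\,D$ with probability tending to one.
Lemma \ref{lem:repair} then gives $\vz'$ with $|A\vz'|=|A\vx_0|$ and
\[
\|\vz'\|_1\le\|\vz\|_1+(1+o(1))\sqrt{(1-\tau)\Gamma}\,D<\|\vx_0\|_1 .\qedhere
\]
\end{proof}

\end{document}
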